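\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Gam}{\Gamma}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\Hv}{Hv}
\DeclareMathOperator{\emb}{emb}

\title[Colouring graphs with few copies of a three-colourable graph]{An algorithmic framework for colouring graphs with few copies of a three-colourable graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a framework for efficient graph colouring whose main hypothesis is a bound on weighted codegrees.

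We deduce the following for any fixed $\eps>0$ and any fixed three-colourable graph $F$ on $k\ge3$ vertices. Let $G$ have maximum degree $\Delta$, and let each of its vertices lie in at most $\Delta^{k-1}/f^{k-2}$ copies of $F$, where $f\le\Delta$ and $f$ exceeds a constant depending on $k$ and $\eps$. Then a randomised polynomial-time algorithm colours $G$ with at most $(1+\eps)\Delta/\log f$ colours.

This extends the algorithm of Davies, Kang, Pirot and Sereni from fans to all three-colourable graphs, allows many more copies, and improves the dependence on their number. It also contains, and makes algorithmic, the bounds on the chromatic number of Hurley and Pirot for graphs with few triangles and of Deng, Tang and Yang for $F$-free graphs. When neighbourhoods contain few copies of a bipartite graph, we prove the same bound for correspondence colouring, with the colour-degree in place of $\Delta$.
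\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a graph of maximum degree $\Delta$, and let $\chi(G)$ be its chromatic number. The greedy algorithm colours $G$ with $\Delta+1$ colours. We are interested in local conditions under which far fewer colours suffice, and under which such a colouring can be found in polynomial time. Throughout, copies of a graph need not be induced, logarithms are natural, and $\Delta$ may grow with the order of $G$.

The model case is that of triangle-free graphs. Johansson~\cite{Joh96} proved that they can be coloured with $O(\Delta/\log\Delta)$ colours, and Molloy~\cite{Mol19} gave a polynomial-time algorithm that uses $(1+o(1))\Delta/\log\Delta$. Achlioptas, Iliopoulos and Sinclair~\cite{AIS19} allowed a small number of triangles at each vertex. Davies, Kang, Pirot and Sereni then replaced the triangle by the \emph{fan} $F_k$, the join of a single vertex and a path on $k-1$ vertices.

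\begin{theorem}[Davies, Kang, Pirot and Sereni~\cite{DKPS}]\label{thm:DKPS}
Fix $k\ge3$ and $\eps>0$. Let $\Delta$ be large and let $1/2\le t\le\Delta^{2\eps/(1+2\eps)}/(\log\Delta)^2$. If $G$ has maximum degree $\Delta$ and no vertex lies in more than $t$ copies of $F_k$, then a randomised polynomial-time algorithm colours $G$ with at most $(1+\eps)\Delta/\log(\Delta/\sqrt t)$ colours.
\end{theorem}

Existence results have since gone well beyond Theorem~\ref{thm:DKPS}, in two directions. The first is the dependence on the number of copies.

\begin{theorem}[Hurley and Pirot~\cite{HP}]\label{thm:HP}
If $G$ has maximum degree $\Delta$ and no vertex lies in more than $\Delta^2/f$ triangles, where $f\le\Delta$, then $G$ has list chromatic number at most $(1+o(1))\Delta/\log f$ as $f\to\infty$.
\end{theorem}

The second direction is the choice of subgraph. Alon, Krivelevich and Sudakov~\cite{AKS99} conjectured that $F$-free graphs have chromatic number $O_F(\Delta/\log\Delta)$. Dhawan, Janzer and Methuku~\cite{DJM} proved this for three-colourable $F$, and a recent preprint of OpenAI~\cite{OAI} proves it for all $F$. As for the leading constant, Anderson, Bernshteyn and Dhawan obtained $1$ for bipartite $F$~\cite{ABD23} and $4$ for $F=K_{1,s,s}$~\cite{ABD25}. A correspondence colouring theorem of Davies and Tan~\cite{DT} reduces the latter to $1$. The widest class for which the constant $1$ is known is the following.

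\begin{theorem}[Deng, Tang and Yang~\cite{DTY}]\label{thm:DTY}
For every fixed three-colourable graph $F$, every $F$-free graph of maximum degree $\Delta$ has chromatic number at most $(1+o(1))\Delta/\log\Delta$.
\end{theorem}

Neither of these two theorems comes with an efficient algorithm. The proof of Theorem~\ref{thm:HP} analyses a uniformly random proper colouring, and that of Theorem~\ref{thm:DTY} uses Brouwer's fixed point theorem.

\subsection{Our contributions}

Our main result contains the bounds on $\chi(G)$ in all three theorems above, and it is algorithmic throughout its range.

\begin{theorem}\label{thm:main}
Fix $\eps>0$ and a three-colourable graph $F$ on $k\ge3$ vertices. There is $f_0$ such that the following holds whenever $f_0\le f\le\Delta$. If $G$ has maximum degree at most $\Delta$ and no vertex lies in more than $\Delta^{k-1}/f^{k-2}$ copies of $F$, then
\[ \chi(G)\le(1+\eps)\frac{\Delta}{\log f}. \]
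A randomised algorithm finds such a colouring in expected polynomial time.
\end{theorem}

In terms of the number $t$ of copies at a vertex, one takes $f=\min\{\Delta,(\Delta^{k-1}/t)^{1/(k-2)}\}$. So $(1+\eps)\Delta/\log\Delta$ colours suffice for all $t\le\Delta$. This covers the whole range of Theorem~\ref{thm:DKPS} and removes the loss of $\sqrt t$ there. The theorem continues to apply until $t$ is a small constant multiple of $\Delta^{k-1}$, which for connected $F$ is the largest possible order of magnitude. To our knowledge the algorithm is new already for $K_{2,2,2}$-free graphs, and for general $F$ and $t$ so is the bound on $\chi(G)$.

When the copies are counted inside neighbourhoods we prove more. The next statement is about correspondence colouring, a generalisation of list colouring that we define in Section~\ref{sec:framework}.

\begin{theorem}\label{thm:corr}
Fix $\eps>0$ and a bipartite graph $F'$ on $k-1\ge2$ vertices. There is $f_0$ such that the following holds whenever $f_0\le f\le d$. Let $(L,H)$ be a cover in which $H$ has maximum degree at most $d$ and no neighbourhood of $H$ contains more than $d^{k-1}/f^{k-2}$ copies of $F'$. If every list has size at least $(1+\eps)d/\log f$, then $(L,H)$ has a colouring, and a randomised algorithm finds one in expected polynomial time.
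\end{theorem}

Both hypotheses on $H$ follow from the same hypotheses on the underlying graph. Taking $F'$ to be an edge thus gives an algorithm for Theorem~\ref{thm:HP}. Taking $F'$ to be a path answers a question in~\cite[Section~4]{DKPS}. There the admissible range of $t$ differs between ordinary, list and correspondence colouring, and between existence and construction, and the authors ask whether this is necessary. Theorem~\ref{thm:corr} covers all these cases at once.

The closest earlier result with a nonzero number of copies is due to Anderson, Dhawan and Kuchukova~\cite{ADK}. They allow $t\le d^{(k-1)/10}$ copies of $F'$ in each neighbourhood and need lists of size $Cd/\log(dt^{-1/(k-1)})$, where $C$ is $4+\eps$ for small $t$ and $8$ otherwise. Theorem~\ref{thm:corr} improves the constant, the range and the dependence on $t$. It also contains the statement conjectured by Cambie and Kang~\cite{CK} for triangle-free graphs. We claim no priority for existence when $F'$ is excluded altogether, in view of the theorem of Davies and Tan. We know that theorem only through its description in~\cite{DTY}, so its overlap with Theorem~\ref{thm:corr} may be larger.

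Our algorithm is a semirandom procedure with martingale weights on the colours, as introduced by Johansson~\cite{Joh96} (see~\cite[Chapter~13]{MR02}). We add two ingredients. First, we do not try to keep the degrees of the colours regular. Each vertex has one potential, which is convex in the weighted degrees of its colours, so fluctuations in those degrees do no harm. This use of convexity is modelled on Shearer's bound for independent sets~\cite{She83} and its weighted form due to Martinsson and Steiner~\cite{MS}. Second, when two adjacent colours have a large weighted codegree, we let one of them ignore the other, and we show that the resulting conflicts are rare enough to be repaired at the end. The choice of which colour does the ignoring comes from a weighted analogue of the vertex ordering in~\cite{DJM}, recomputed in every round. A related weighted triangle bound appears in~\cite{DTY}. Small values of $f$ are handled by the repeated halving argument of~\cite{AKS99}.

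\subsection{Optimality}

Let $F$ be connected and contain a cycle. Bollob\'as~\cite{Bol81} showed that there are $D$-regular graphs of girth greater than $k$ whose independence ratio is at most $(2+o(1))(\log D)/D$. They are $F$-free, so Theorem~\ref{thm:main} is tight up to an asymptotic factor $2$ when $f=\Delta^{1-o(1)}$. In this range the constant $1$ matches the algorithmic barrier for colouring random graphs~\cite{AC08}.

For smaller $f$, replace each vertex of such a graph by a clique of order $m$, and each edge by a complete bipartite graph. The result has degree $\Delta=m(D+1)-1$ and chromatic number at least $(1/2-o(1))\Delta/\log D$. By the girth condition a copy of $F$ meets at most $k-1$ of the cliques, so each vertex lies in $O(D^{k-2}m^{k-1})=O(\Delta^{k-1}/D)$ copies. We may therefore take $f=\Theta(D^{1/(k-2)})$, and the theorem is tight up to an asymptotic factor $2(k-2)$. For triangles this tightness was already known, see~\cite{HP}.

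\subsection{Organisation}

Section~\ref{sec:framework} states the framework and describes the algorithm. In Section~\ref{sec:application} we derive Theorems~\ref{thm:main} and~\ref{thm:corr}, and in Section~\ref{sec:conclusion} we say what remains open. The proofs of three lemmas are deferred to Appendices~\ref{app:framework} and~\ref{app:application}.

\section{The framework}\label{sec:framework}

We work with the covers of Dvo\v r\'ak and Postle~\cite{DP18}.

\begin{definition}
A \emph{cover} of a graph $G$ is a pair $(L,H)$, where $H$ is a graph and the \emph{lists} $L(v)$, for $v\in V(G)$, partition $V(H)$ into independent sets. The edges of $H$ between $L(u)$ and $L(v)$ must form a matching, which is empty unless $uv\in E(G)$. The vertices of $H$ are called \emph{colours}. A \emph{partial colouring} is an independent set of $H$ that meets each list at most once. A vertex whose list it misses is \emph{blank}, and a \emph{colouring} is a partial colouring with no blank vertex.
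\end{definition}

Ordinary $q$-colouring is the case in which $H$ consists of $q$ disjoint copies of $G$. We often use the following consequence of the definition.
\begin{equation}\label{eq:matching}
\text{Every colour has at most one neighbour in each list.}
\end{equation}
In particular, the closed neighbourhoods of the colours in one list are pairwise disjoint.

Our hypothesis involves a degree bound $d$, a weight bound $\omega$ and a threshold $\eta$. We write $\lam\coloneqq\log d$, and $p(S)\coloneqq\sum_{x\in S}p(x)$ for a weight function $p$. A \emph{marking} of $H$ assigns to each colour $x$ a set $M(x)\subset N_H(x)$ of size at most $\eta d$.

\begin{definition}\label{def:light}
Fix a marking of $H$. A \emph{configuration} consists of a set $X\subset V(H)$, weights $p\colon X\to(0,\omega]$, and sets $P(x)\subset(N_H(x)\cap X)\setminus M(x)$ for $x\in X$, such that
\[ p(P(x))\le\lam^2\quad\text{and}\quad p(P^{-1}(x))\le\lam^2\qquad\text{for all }x\in X, \]
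where $P^{-1}(x)\coloneqq\{y\in X:x\in P(y)\}$. An edge $xy$ of $H[X]$ is \emph{heavy} if $p(P(x)\cap P(y))>\eta$. We write $\Hv(x)$ for the set of colours joined to $x$ by a heavy edge.

The marked graph $H$ is \emph{light} if, in every configuration, every nonempty $S\subset X$ contains a colour $x$ with $p(\Hv(x)\cap S)\le\eta$. It is \emph{strongly light} if, in every configuration, $p(\Hv(x))\le\eta$ for all $x\in X$.
\end{definition}

Thus the heavy edges have small weighted degeneracy in the first case, and small weighted maximum degree in the second.

\begin{theorem}\label{thm:framework}
Fix $\eps,\beta\in(0,1]$. Let $d$ be sufficiently large, let $\eta\coloneqq d^{-\beta}$, and suppose that $1/(\eta d)\le\omega\le\eta$. Let $(L,H)$ be a cover of $G$, given with a marking, such that $\Delta(H)\le d$ and every list has size at least $(1+\eps)d/\log(\omega d)$. Then a randomised algorithm finds the following in expected polynomial time.
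\begin{enumerate}[\upshape(i)]
\item If $H$ is strongly light, a colouring.
\item If $H$ is light and $\Delta(G)\le d$, a partial colouring in which every vertex of $G$ has at most $d/\lam^2$ blank neighbours.
\end{enumerate}
\end{theorem}

\subsection{An algorithm for graph colouring}

We prove the two cases of Theorem~\ref{thm:framework} together. The algorithm runs in rounds. Each round activates a random set of colours, and resamples it until certain local flaws are absent. Asymptotic notation refers to $d\to\infty$ with $\eps$ and $\beta$ fixed, and $\tO(\cdot)$ hides a factor $\lam^{O(1)}$.

\subsubsection{Notation}

Set
\[ \delta\coloneqq\frac{\eps}{20},\qquad \theta\coloneqq\lam^{-5},\qquad q\coloneqq\left\lceil\frac{(1+\eps)d}{\log(\omega d)}\right\rceil,\qquad b_0\coloneqq(1-\delta)\log(\omega d). \]
Since $d^\beta\le\omega d\le d$, we have $d/\lam\le q\le d$ and $b_0\le\lam$. We trim the lists to size $q$, which preserves both kinds of lightness. We also delete the edges of $G$ whose matching is empty, so that $\Delta(G)\le d^2$ in both cases.

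A \emph{state} consists of the following data.
\begin{itemize}
\item A set $U\subset V(G)$ of vertices that have not yet received a colour, each with a \emph{multiplier} $A_v\ge1$.
\item A set $X$ of \emph{live} colours from the lists of $U$, each with a \emph{weight} $p(x)>0$ and a \emph{budget} $b(x)\le b_0$. All other colours have weight $0$.
\item For each live colour $x$, two disjoint sets $P(x),R(x)\subset N_H(x)\cap X$, whose union we call $\Gam(x)$.
\end{itemize}
The set $\Gam(x)$ consists of the neighbours whose activation will kill $x$. We compensate $x$ for the risk from $P(x)$, and we keep the weight of the remainder $R(x)$ very small. A colour that leaves $X$ is removed from all these sets and never returns. Sums over a list range over its live colours.

The \emph{load} of a live colour is
\[ \ell(x)\coloneqq1+p(P(x))+\lam^6p(R(x)). \]
For $\ell\ge1$ let $g(\ell)\coloneqq\max\{1/\ell-1/\lam^2,0\}$, which is non-increasing and $1$-Lipschitz. Let $\psi(b)\coloneqq b^2/(1+b)$ for $b\ge0$ and $\psi(b)\coloneqq0$ for $b<0$. Then $\psi$ is convex and differentiable, $\psi(b)\le\lam$ for $b\le b_0$, and
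\begin{equation}\label{eq:psi}
0\le\psi'\le\min\{1,2\sqrt\psi\}.
\end{equation}
The \emph{potential} and the \emph{rate} of $v\in U$ are
\[ \Phi_v\coloneqq\sum_{x\in L(v)}p(x)\,\psi(b(x))\,g(\ell(x))\qquad\text{and}\qquad\mu_v\coloneqq\theta\,p(L(v)). \]
Informally, $x$ is activated at rate $p(x)$ and spends its budget at rate $\ell(x)$. So $\Phi_v$ estimates how many activations $v$ can expect before its budgets run out.

A state is \emph{good} if the following hold.
\begin{enumerate}[\upshape(S1)]
\item Each $P(x)$ is disjoint from $M(x)$. If $x,y\in X$ are adjacent and $y\notin\Gam(x)$, then $x\in R(y)$.
\item Each live $x\in L(v)$ has $b(x)>0$, $\ell(x)\le\lam^2$ and $p(x)\le A_ve^{b_0-b(x)}/q$.
\item Each $v\in U$ has $\Phi_v\ge(1+10\delta)A_v^\delta$ and $\mu_v\le3\lam^2$.
\end{enumerate}

Initially $U=V(G)$, $X=V(H)$, $A_v=1$, $p(x)=1/q$, $b(x)=b_0$, $R(x)=M(x)$ and $P(x)=N_H(x)\setminus M(x)$. Then
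\[ \ell(x)\le1+\frac{(1+\lam^6\eta)d}{q}\le(1+o(1))\frac{\log(\omega d)}{1+\eps}, \]
so $\Phi_v\ge(1-o(1))(1-\delta)(1+20\delta)\ge1+10\delta$. Hence the initial state is good.

\begin{lemma}\label{lem:config}
In a good state, $(X,p,P)$ is a configuration.
\end{lemma}
\begin{proof}
By (S3) we have $A_v^\delta\le\Phi_v\le\lam\,p(L(v))\le3\lam^8$, so $A_v=\tO(1)$. By (S2),
\[ p(x)\le A_v\lam(\omega d)^{1-\delta}/d\le\omega A_v\lam d^{-\beta\delta}\le\omega. \]
If $x\in P(y)$, then $x\notin R(y)$, and so $y\in\Gam(x)$ by (S1). Thus $P(x)$ and $P^{-1}(x)$ both lie in $\Gam(x)$, whose weight is at most $\ell(x)\le\lam^2$.
\end{proof}

\subsubsection{The actions}

A round starts from a good state and performs \textsc{Release}, \textsc{Prune}, \textsc{Activate} and \textsc{Prune}, in this order. In case~(i) we skip \textsc{Release}, and so $\Gam(x)=N_H(x)\cap X$ at all times.

\smallskip\noindent\textsc{Prune}. Remove from $X$ all colours with $b(x)\le0$ or $\ell(x)>\lam^2$. These contribute nothing to the potentials, and the other loads do not increase. So no potential decreases.

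\smallskip\noindent\textsc{Release}. Compute the heavy edges. By Lemma~\ref{lem:config} and lightness, we can greedily order $X$ so that, for each $x$, the members of $\Hv(x)$ that come after $x$ have total weight at most $\eta$. For every heavy edge $xy$ with $x$ before $y$, put $y$ in $R(x)$, remove $y$ from $P(x)$, and remove $x$ from both $P(y)$ and $R(y)$. This preserves (S1) and creates no new heavy edge. Each load rises by at most $\lam^6\eta$, so each potential falls by at most $\tO(\eta)$.

\smallskip
We call the state reached just before \textsc{Activate} \emph{prepared}. It satisfies (S1) and (S2), and $(X,p,P)$ is still a configuration. Put $\nu_v\coloneqq\min\{\mu_v,1\}$. Using $\Phi_v\le\lam\,p(L(v))$, we see that every $v\in U$ satisfies
\begin{equation}\label{eq:prepared}
\Phi_v\ge1+9\delta,\qquad p(L(v))\le3\lam^7,\qquad\lam^{-6}\le\nu_v\le\mu_v\le3\lam^2\nu_v.
\end{equation}
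Moreover, $p(\Hv(x)\cap\Gam(x))\le\eta$ for every live $x$. This holds by strong lightness in case~(i) and by construction in case~(ii). Treating heavy edges and other edges separately, we obtain
\begin{equation}\label{eq:triangles}
\sum_{y\in\Gam(x)}p(y)\,p(P(x)\cap P(y))\le2\lam^2\eta.
\end{equation}

\smallskip\noindent\textsc{Activate}. Activate each colour $z$ independently with probability $1-e^{-\theta p(z)}$, and let $\xi_z$ be the indicator of this event. For a set $S$ of colours let $I(S)\coloneqq\prod_{z\in S}(1-\xi_z)$, so that $\EE I(S)=e^{-\theta p(S)}$. A live colour $x$ \emph{succeeds} if $\xi_xI(\Gam(x))=1$.

Each $v\in U$ that has a successful colour receives one such colour $\sigma(v)$, records a permanent copy $R_v$ of the current set $R(\sigma(v))$, and leaves $U$. The colours in its list get the new weight $p'(x)\coloneqq0$. For every other $v\in U$, multiply $A_v$ by $a_v\coloneqq e^{(1-\delta)\nu_v}$, and give each live $x\in L(v)$ the new weight and budget
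\[ p'(x)\coloneqq a_v\,e^{\theta p(P(x))}\,I(\Gam(x))\,p(x),\qquad b'(x)\coloneqq b(x)-\theta\ell(x). \]
Colours of new weight $0$ leave $X$. Note that $p'\le3p$. Also, the bound on $p(x)$ in (S2) is preserved because $p(P(x))\le\ell(x)$.

\subsubsection{The flaws}

Unprimed quantities refer to the prepared state, and primed ones to the state just after \textsc{Activate}. For each $v\in U$ we have the flaw
\begin{description}
\item[$B_v$] the vertex $v$ stays in $U$, and either $\mu_v>\lam^2$ or $\Phi'_v<e^{4\delta\nu_v}\Phi_v$.
\end{description}
In case~(ii) we must also control the conflicts that \textsc{Release} permits. For $v\in V(G)$ and a colour $y$, put
\[ n_v(y)\coloneqq\frac1d\bigl|\{u\in N_G(v)\setminus U:y\in R_u\}\bigr|\qquad\text{and}\qquad Y_v\coloneqq\sum_yn_v(y)p(y). \]
In case~(ii) only, we add the following flaws for each colour $y$ and each $v\in V(G)$.
\begin{description}
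\item[$C_y$] more than $2\eta d$ colours in $N_H(y)$ are activated;
\item[$D_v$] either $\sum_yn_v(y)p'(y)>Y_v+\eta^{1/3}$ or $\sum_yn_v(y)\xi_y>\theta Y_v+\eta^{1/3}$.
\end{description}

The next lemma is the main estimate. It is proved in Appendix~\ref{app:framework}.

\begin{lemma}\label{lem:key}
Consider a prepared state. In case~\textup{(ii)}, suppose also that $n_v(y)\le4\lam^6\eta$ and $Y_v\le1$ for all $v$ and $y$. Then every flaw has probability $e^{-\Omega(\lam^2)}$.
\end{lemma}

We remove the flaws using the theorem of Moser and Tardos~\cite{MT10}, in the following form. Suppose that $m$ events are determined by independent variables, that each has probability at most $\pi$ and shares variables with at most $D\ge1$ others, and that $e\pi(D+1)\le1$. Then repeatedly resampling the variables of an event that occurs leads to an outcome in which none occurs, after at most $m$ resamplings in expectation.

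Here at most $q+2$ flaws are attached to any vertex of $G$ and its list. Each is determined by the variables $\xi_z$ in the lists within distance three of that vertex. So we may take $D=d^{O(1)}$, and whenever Lemma~\ref{lem:key} applies we find a flawless outcome in expected polynomial time. The algorithm always performs \textsc{Activate} with such an outcome.

\subsubsection{Proving termination}

We show by induction on $r\le\lceil\lam^6\rceil$ that the state after $r$ rounds is good, and that in case~(ii)
\begin{equation}\label{eq:history}
n_v(y)\le2r\eta\qquad\text{and}\qquad Y_v\le r\eta^{1/3}+3\lam^{-4}\frac{|N_G(v)\setminus U|}{d}\le4\lam^{-4}.
\end{equation}
This is true for $r=0$. Suppose that it holds at the start of a round. Neither \textsc{Release} nor \textsc{Prune} increases $n_v(y)$ or $Y_v$, so Lemma~\ref{lem:key} applies.

We have already seen that the actions preserve (S1) and the weight bound in (S2). The final \textsc{Prune} restores the rest of (S2). Let $v$ stay in $U$, and let $\Phi\ge1$ be its potential at the start of the round. As $B_v$ does not occur, the new rate of $v$ is at most $3\lam^2$. Since $\nu_v\ge\lam^{-6}$, its new potential is at least
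\[ e^{4\delta\nu_v}\bigl(\Phi-\tO(\eta)\bigr)\ge e^{\delta\nu_v}\Phi\ge a_v^\delta\,\Phi. \]
This gives (S3).

If $y\in R_u$, then $\sigma(u)$ is a neighbour of $y$ that has been activated. So the absence of $C_y$ gives the first bound in~\eqref{eq:history}. As $D_v$ does not occur, the contribution to $Y_v$ from vertices that left $U$ in earlier rounds grows by at most $\eta^{1/3}$. A neighbour $u$ that leaves in this round adds at most $p'(R_u)/d\le3\lam^{-4}/d$, because $\lam^6p(R_u)\le\ell(\sigma(u))\le\lam^2$. This completes the induction.

Every round lowers every budget by at least $\theta$, and $b_0\le\lam$. So no colour is live after $\lceil\lam^6\rceil$ rounds. By (S3) the set $U$ is then empty, and every vertex $v$ has received a colour $\sigma(v)$.

\subsubsection{Finishing the proof}

Suppose that $x=\sigma(u)$ and $y=\sigma(v)$ are adjacent, and that they were received in rounds $i$ and $j\ge i$ respectively. Consider the prepared state of round $i$. Both colours are live in it, and $x$ is then activated. If $x\in\Gam(y)$, then $y$ can neither succeed in this round nor survive it. Hence $x\notin\Gam(y)$. In case~(i) this is impossible, so $\sigma$ is a colouring.

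In case~(ii), (S1) gives $y\in R(x)=R_u$. Since $x$ succeeded, $y$ was not activated in round $i$, and so $j>i$. Now make blank every vertex $u$ for which some colour of $R_u$ was activated in a round after the one in which $u$ left $U$. We have just shown that this leaves a partial colouring. By~\eqref{eq:history} and the absence of the flaws $D_v$, the number of blank neighbours of any vertex is at most
\[ d\,\lceil\lam^6\rceil\bigl(4\theta\lam^{-4}+\eta^{1/3}\bigr)=(4+o(1))\,d/\lam^3\le d/\lam^2. \]
This proves Theorem~\ref{thm:framework}.\qed

\smallskip
We have described the algorithm with exact real arithmetic. It is enough to work to $\lceil\lam^3\rceil$ binary places, rounding weights and budgets down. This changes each estimate by at most $e^{-\lam^2}$, which the error terms absorb.

\section{Application to graphs with few copies of a fixed graph}\label{sec:application}

Fix a complete tripartite graph $Q=K_{a,b,c}$ with $a,b,c\ge1$ and $a+b+c=k$. Let its classes be $\{x_1,\dots,x_a\}$, $\{y_1,\dots,y_b\}$ and $\{z_1,\dots,z_c\}$. An \emph{embedding at $x$} in a graph $H$ is an injective homomorphism $Q\to H$ that sends $x_1$ to $x$. Let $\emb(H)$ be the largest number of embeddings at any one vertex of $H$.

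Suppose that $\emb(H)\le T$, where $T>0$. Let $M(x)$ be the set of those $z$ such that more than $T/(\eta d)$ of the embeddings at $x$ send $z_1$ to $z$. Then $|M(x)|\le\eta d$, so this is a marking, and it can be computed in polynomial time. The following lemma is proved in Appendix~\ref{app:application}.

\begin{lemma}\label{lem:light}
Suppose that $\eta\le1\le\lam$, that $\emb(H)\le T$, and that
\begin{equation}\label{eq:lightcond}
\Bigl(k^2\omega+\frac{T\omega^{k-2}}{\eta d}\Bigr)\lam^{2k}<\Bigl(\frac{\eta}{\lam^2}\Bigr)^{k^3}.
\end{equation}
Then $H$ is light with the above marking. If $a=1$, it is strongly light.
\end{lemma}

This settles the range in which $f$ is at least a fixed power of the degree.

\begin{proposition}\label{prop:poly}
Fix $\eps\in(0,1]$. Let $d$ be sufficiently large and let $d^{1/(4k)}\le f\le d$. Let $(L,H)$ be a cover of $G$ with $\Delta(H)\le d$, with $\emb(H)\le2k!\,d^{k-1}/f^{k-2}$, and with lists of size at least $(1+\eps)d/\log f$. Then in expected polynomial time we can find
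\begin{enumerate}[\upshape(i)]
\item a colouring, if $a=1$;
\item a partial colouring in which each vertex has at most $d/(\log d)^2$ blank neighbours, if $\Delta(G)\le d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $T$ be the stated bound on $\emb(H)$, and put
\[ \alpha\coloneqq\frac\eps4,\qquad\omega\coloneqq\frac{f^{1-\alpha}}d,\qquad\beta\coloneqq\frac{\alpha}{8k(k^3+1)},\qquad\eta\coloneqq d^{-\beta}. \]
Then $\omega\le f^{-\alpha}\le\eta^{2(k^3+1)}\le\eta$ and $\omega d\ge d^{1/(8k)}\ge1/\eta$. Also
\[ T\omega^{k-2}/d=2k!\,f^{-\alpha(k-2)}\le2k!\,\eta^{2(k^3+1)}. \]
So the left side of~\eqref{eq:lightcond} is $O(\eta^{2k^3+1}\lam^{2k})$, and Lemma~\ref{lem:light} applies for large $d$. Since $(1+\eps)(1-\alpha)\ge1+\eps/2$, the lists have size at least $(1+\eps/2)d/\log(\omega d)$. Now apply Theorem~\ref{thm:framework}.
\end{proof}

For smaller $f$ we first reduce the degree by halving, following Alon, Krivelevich and Sudakov~\cite{AKS99}. The version we need is also proved in Appendix~\ref{app:application}.

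\begin{lemma}\label{lem:halve}
Let $d$ be sufficiently large in terms of $k$. Let $H$ be a graph with $\Delta(H)\le d$ and $\emb(H)\le T$, and let $\mathcal L$ be a family of disjoint subsets of $V(H)$, each of size at most $d$. In expected polynomial time we can split $V(H)$ into two parts so that each part $V'$ satisfies
\[ \Delta(H[V'])\le\frac d2+d^{2/3},\qquad\emb(H[V'])\le\frac{T}{2^{k-1}}+d^{k-4/3}, \]
and $|S\cap V'|\ge|S|/2-d^{2/3}$ for all $S\in\mathcal L$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:corr}]
We may assume that $\eps\le1$. For Theorem~\ref{thm:main}, put $d\coloneqq\Delta$ and choose $Q$ to contain $F$ as a spanning subgraph. For Theorem~\ref{thm:corr}, choose $Q=K_{1,b,c}$ so that $K_{b,c}$ contains $F'$ as a spanning subgraph. A set of $k$ vertices is the image of at most $k!$ embeddings. Hence $\emb(G)$ in the first case, and $\emb(H)$ in the second, is at most $T_0\coloneqq k!\,d^{k-1}/f^{k-2}$.

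Starting from $T_0$, $d_0\coloneqq d$ and $q_0\coloneqq(1+\eps)d/\log f$, define
\[ d_{i+1}\coloneqq\frac{d_i}2+d_i^{2/3},\qquad T_{i+1}\coloneqq\frac{T_i}{2^{k-1}}+d_i^{k-4/3},\qquad q_{i+1}\coloneqq\frac{q_i}2-d_i^{2/3}. \]
Let $j\ge0$ be least such that $d_j\le f^{4k}$. Then $d_j^{1/(4k)}\le f\le d_j$, so $d_0,\dots,d_j$ are all large when $f_0$ is. For $i<j$ we have $d_{i+1}\le2d_i/3$, and therefore
\[ s\coloneqq\sum_{i<j}d_i^{-1/3}=O(f^{-4k/3}). \]
The recurrences give $d\le2^id_i\le e^{2s}d$ for $i\le j$, and
\[ \frac{T_j}{d_j^{k-1}}\le\frac{T_0}{d^{k-1}}+2^{k-1}s,\qquad 2^jq_j\ge q_0-2se^{2s}d. \]
So for large $f_0$ we have $T_j\le2k!\,d_j^{k-1}/f^{k-2}$ and $q_j\ge(1+\eps/2)d_j/\log f$.

For Theorem~\ref{thm:corr}, do the following for $i=0,\dots,j-1$. Trim the lists to size $\lceil q_i\rceil\le d_i$, apply Lemma~\ref{lem:halve} to the cover graph with $\mathcal L$ the family of lists, and keep one of the two parts. Then colour the remaining cover by Proposition~\ref{prop:poly}(i), with $d_j$ and $\eps/2$ in place of $d$ and $\eps$.

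For Theorem~\ref{thm:main}, apply Lemma~\ref{lem:halve} to $G$ with $\mathcal L=\varnothing$, and recurse on the nonempty parts to depth $j$. This splits $G$ into at most $2^j$ induced subgraphs $G'$, each with $\Delta(G')\le d_j$ and $\emb(G')\le T_j$. Apply Proposition~\ref{prop:poly}(ii) to the cover of $G'$ formed by $\lceil(1+\eps/2)d_j/\log f\rceil$ disjoint copies of $G'$. The blank vertices induce a graph of maximum degree at most $d_j/(\log f)^2$, which we colour greedily with new colours. With disjoint palettes for the different subgraphs, the total number of colours is at most
\[ 2^j\left((1+\eps/2)\frac{d_j}{\log f}+\frac{d_j}{(\log f)^2}+2\right)\le(1+\eps)\frac{\Delta}{\log f}.\qedhere \]
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have not proved Theorem~\ref{thm:main} for list or correspondence colouring when $F$ is an arbitrary three-colourable graph. Proposition~\ref{prop:poly}(ii) does hold for all covers, but we colour the blank vertices from a separate palette, and a general cover need not provide one.

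For list colouring, such a palette can be set aside if $G$ is not extremely large. Suppose that $|V(G)|\le e^{\sqrt\Delta}$, that each vertex lies in at most $\Delta$ copies of $F$, and that the lists are sets of at least $(1+\eps)\Delta/\log\Delta$ integers, where $\eps\le1$ and $\Delta$ is large. Reserve each integer independently with probability $\eps/4$. By the Chernoff bound and a union bound, with high probability every list has at least $(1+\eps/4)\Delta/\log\Delta$ unreserved members and more than $\Delta/(\log\Delta)^2$ reserved ones. We apply Proposition~\ref{prop:poly}(ii) to the unreserved members, whose cover graph is a disjoint union of induced subgraphs of $G$, and finish greedily with the reserved ones. It would be interesting to remove the restriction on $|V(G)|$, even for $K_{2,2,2}$-free graphs.

\appendix

\section{Proofs for the main framework}\label{app:framework}

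Besides the Chernoff and Hoeffding bounds, we use two concentration inequalities. In both, $\xi_1,\dots,\xi_N$ are independent $\{0,1\}$-valued random variables. The first is the Bernstein form of the bounded differences inequality.

\begin{lemma}[see Warnke~\cite{War16}]\label{lem:bdd}
Let $Z$ be a function of $\xi_1,\dots,\xi_N$ that changes by at most $\rho_i$ when only $\xi_i$ is changed, and let $\rho\coloneqq\max_i\rho_i$. Then for $s>0$,
\[ \Pr(|Z-\EE Z|\ge s)\le2\exp\left(-\frac{s^2}{2\sum_i\rho_i^2\,\EE\xi_i+2\rho s/3}\right). \]
\end{lemma}

\begin{lemma}[Kim and Vu~\cite{KV00}]\label{lem:KV}
There is an absolute constant $C$ such that the following holds. Let $Z=\sum_{\{i,j\}}w_{ij}\xi_i\xi_j$, where the sum is over pairs of distinct indices and all $w_{ij}\ge0$. Let $E'$ be an upper bound on every $w_{ij}$ and on every $\sum_jw_{ij}\EE\xi_j$, and let $E\coloneqq\max\{\EE Z,E'\}$. Then for $r>1$,
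\[ \Pr\bigl(|Z-\EE Z|>Cr^2\sqrt{EE'}\bigr)\le CNe^{-r}. \]
\end{lemma}

For the rest of this appendix we fix a prepared state. We say that an event holds \emph{with overwhelming probability (w.o.p.)} if it fails with probability $e^{-\Omega(\lam^2)}$.

\subsection{Sums of new weights}

The new load of a single colour need not be concentrated. The next lemma shows that sums spread over many colours are well behaved.

\begin{lemma}\label{lem:sums}
Let $Y$ be a set of at most $d^2$ live colours. For each $y\in Y$ let $c_y\ge0$, and let $S_y$ be either empty or of the form $P(x)$ for a live colour $x$. Suppose that
\[ \max_yc_y=\tO(\eta),\qquad\sum_yc_yp(y)=\tO(1),\qquad\max_z\sum_{y:\,z\in S_y}c_yp(y)=\tO(\eta). \]
Then w.o.p.
\begin{equation}\label{eq:sums}
\sum_yc_y\,e^{\theta p(S_y)}I(S_y)\,p'(y)\le\sum_yc_y\,p(y)\,e^{\theta p(S_y\cap P(y))}+\eta^{1/3}.
\end{equation}
\end{lemma}
\begin{proof}
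Write $u(y)$ for the vertex whose list contains $y$. For $u\in U$ let
\[ J_u\coloneqq\sum_{z\in L(u)}\sum_{z'\in\Gam(z)}\xi_z\xi_{z'}. \]
If $u$ stays in $U$, then either $I(L(u))=1$ or $J_u\ge1$. For $y\in Y$ put
\[ w_y\coloneqq c_y\,p(y)\,a_{u(y)}\,e^{\theta p(S_y)+\theta p(P(y))}\le3c_yp(y),\qquad T_y\coloneqq S_y\cup P(y)\cup L(u(y)), \]
and let $W_u\coloneqq\sum_{y\in Y\cap L(u)}w_y$. Since $I(\Gam(y))\le I(P(y))$, the left side of~\eqref{eq:sums} is at most $Z_1+Z_2$, where
\[ Z_1\coloneqq\sum_yw_yI(T_y)\qquad\text{and}\qquad Z_2\coloneqq\sum_uW_uJ_u. \]

We first bound the expectation. Fix $y\in Y$ and let $u=u(y)$. The list $L(u)$ is disjoint from $P(y)$, and by~\eqref{eq:matching} it meets $S_y$ in at most one colour. Thus
\[ p(T_y)\ge p(S_y)+p(P(y))-p(S_y\cap P(y))+p(L(u))-\omega. \]
Also $\EE J_u\le\mu_u\theta\lam^2\le3\nu_u/\lam$ by~\eqref{eq:prepared}. So the contribution of $y$ to $\EE(Z_1+Z_2)$ is at most
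\[ c_y\,p(y)\,e^{\theta p(S_y\cap P(y))}\bigl(a_ue^{-\mu_u+\theta\omega}+9\nu_u/\lam\bigr). \]
We have $a_ue^{-\mu_u}\le e^{-\delta\nu_u}\le1-\delta\nu_u/2$ and $\theta\omega=o(\nu_u)$, so the last factor is at most $1$. Hence $\EE(Z_1+Z_2)$ is at most the sum on the right of~\eqref{eq:sums}. It remains to show that w.o.p.\ each of $Z_1$ and $Z_2$ is within $\eta^{1/3}/2$ of its mean.

For a live colour $z$, changing $\xi_z$ changes $Z_1$ by at most $\rho_z\coloneqq\sum_{y:\,z\in T_y}w_y$. If $z\in T_y$, then $z\in S_y$, or $y\in P^{-1}(z)$, or $y\in L(u(z))$. The last two sets have weight $\tO(1)$, so the hypotheses give $\rho_z=\tO(\eta)$. Moreover,
\[ \sum_z\rho_z^2\,\EE\xi_z\le\bigl(\max_z\rho_z\bigr)\sum_yw_y\,\theta p(T_y)=\tO(\eta). \]
By Lemma~\ref{lem:bdd}, a deviation of $\eta^{1/3}/2$ has probability at most $2\exp(-\eta^{-1/3}/\lam^{O(1)})$, as required.

For $Z_2$ we use Lemma~\ref{lem:KV}. There are $d^{O(1)}$ variables involved. We have $W_u\le3p(L(u))\max_yc_y=\tO(\eta)$ and $\sum_uW_u=\tO(1)$. So every coefficient of $Z_2$ is $\tO(\eta)$, and $\EE Z_2=\tO(1)$. For a fixed live colour $z$, the expected coefficient of $\xi_z$ is at most
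\[ W_{u(z)}\,\theta p(\Gam(z))+\sum_{z':\,z\in\Gam(z')}W_{u(z')}\,\theta p(z')\le W_{u(z)}+\omega\sum_uW_u=\tO(\eta). \]
Here we used~\eqref{eq:matching}, by which the colours $z'$ in the sum lie in distinct lists. Lemma~\ref{lem:KV} with $r=\lam^2$ now shows that w.o.p.\ $|Z_2-\EE Z_2|=\tO(\eta^{1/2})$, which is less than $\eta^{1/3}/2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

\subsubsection*{The flaws $C_y$ and $D_v$}
The expected number of activated neighbours of $y$ is at most $\theta\omega d\le\eta d$, and $\eta d\ge1/\omega\ge d^\beta$. So the Chernoff bound handles $C_y$. The first part of $D_v$ is handled by Lemma~\ref{lem:sums} with $c_y=n_v(y)$ and $S_y=\varnothing$; note that at most $d^2$ colours have $n_v(y)>0$. The second part is handled by Lemma~\ref{lem:bdd} with $\rho_y=n_v(y)=\tO(\eta)$, since $\sum_yn_v(y)\EE\xi_y\le\theta Y_v\le1$.

\subsubsection*{The flaw $B_v$ when $\mu_v>\lam^2$}
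By~\eqref{eq:matching}, the colours of $L(v)$ succeed independently. A live colour $x$ succeeds with probability $(1-e^{-\theta p(x)})e^{-\theta p(\Gam(x))}\ge\theta p(x)/2$. So $v$ stays in $U$ with probability at most $e^{-\mu_v/2}\le e^{-\lam^2/2}$.

\subsubsection*{The flaw $B_v$ when $\mu_v\le\lam^2$}
Below, $x$ ranges over the live colours of $L(v)$. Write $\ell_x\coloneqq\ell(x)$ and $\psi_x\coloneqq\psi(b(x)-\theta\ell_x)$; neither is random. Let $\kappa_{xy}$ be $1$ for $y\in P(x)$ and $\lam^6$ for $y\in R(x)$. If $x$ survives, its new load is $\ell'_x=1+\sum_{y\in\Gam(x)}\kappa_{xy}p'(y)$. Since $\ell_x\le\lam^2$ and the function $1/\ell$ is convex,
\[ g(\ell'_x)\ge g(\ell_x)-\frac{\ell'_x-\ell_x}{\ell_x^2}=g(\ell_x)+\frac{\ell_x-1}{\ell_x^2}-\sum_{y\in\Gam(x)}\frac{\kappa_{xy}}{\ell_x^2}\,p'(y). \]
So whenever $v$ stays in $U$ we have $\Phi'_v/a_v\ge Z_+-Z_-$, where
\begin{align*}
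Z_+&\coloneqq\sum_xp(x)\psi_x\Bigl(g(\ell_x)+\frac{\ell_x-1}{\ell_x^2}\Bigr)e^{\theta p(P(x))}I(\Gam(x)),\\
Z_-&\coloneqq\sum_x\sum_{y\in\Gam(x)}\frac{p(x)\psi_x\kappa_{xy}}{\ell_x^2}\,e^{\theta p(P(x))}I(P(x))\,p'(y).
\end{align*}
These variables are defined for every outcome, and we estimate them without conditioning on whether $v$ stays in $U$.

By~\eqref{eq:matching}, the terms of $Z_+$ are independent. The term for $x$ lies in $[0,4\lam p(x)]$, and $\sum_xp(x)^2=\tO(\eta)$. By Hoeffding's inequality, w.o.p.\ $Z_+\ge\EE Z_+-\eta^{1/3}$. The mean of $e^{\theta p(P(x))}I(\Gam(x))$ is $e^{-\theta p(R(x))}\ge1-\theta\lam^{-4}$. Replacing these means by $1$ therefore changes $\EE Z_+$ by at most $2\lam^{-3}\mu_v$. By~\eqref{eq:prepared}, both this and $\eta^{1/3}$ are $o(\nu_v)$. So w.o.p.
\begin{equation}\label{eq:Zplus}
Z_+\ge\sum_xp(x)\psi_x\Bigl(g(\ell_x)+\frac{\ell_x-1}{\ell_x^2}\Bigr)-o(\nu_v).
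\end{equation}

For $Z_-$ we apply Lemma~\ref{lem:sums} to the union $Y$ of the disjoint sets $\Gam(x)$. For $y\in\Gam(x)$ take $c_y\coloneqq p(x)\psi_x\kappa_{xy}/\ell_x^2\le\lam^7p(x)$ and $S_y\coloneqq P(x)$. We have
\[ \sum_{y\in\Gam(x)}c_yp(y)=p(x)\psi_x\frac{\ell_x-1}{\ell_x^2}\le\lam p(x), \]
and each colour $z$ lies in at most one of the sets $P(x)$. As $p(x)\le\eta$ and $p(L(v))=\tO(1)$, all the hypotheses hold. Using $e^s\le1+2s$ for $s\in[0,1]$ and then~\eqref{eq:triangles}, we find that w.o.p.
\begin{equation}\label{eq:Zminus}
Z_-\le\sum_xp(x)\psi_x\frac{\ell_x-1}{\ell_x^2}+\sum_x\lam^7p(x)\cdot2\theta\cdot2\lam^2\eta+\eta^{1/3}=\sum_xp(x)\psi_x\frac{\ell_x-1}{\ell_x^2}+o(\nu_v).
\end{equation}

By convexity, $\psi_x\ge\psi(b(x))-\theta\ell_x\psi'(b(x))$. Together with~\eqref{eq:Zplus} and~\eqref{eq:Zminus}, this shows that w.o.p.
\[ Z_+-Z_-\ge\Phi_v-\zeta-o(\nu_v),\qquad\text{where}\quad\zeta\coloneqq\theta\sum_xp(x)\,g(\ell_x)\,\ell_x\,\psi'(b(x)). \]
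We bound $\zeta$ in two ways, using~\eqref{eq:psi} and $g(\ell_x)\ell_x\le1$. First, $\zeta\le\mu_v$. Second, by the Cauchy--Schwarz inequality,
\[ \zeta\le2\theta\Bigl(\sum_xp(x)g(\ell_x)\ell_x^2\Bigr)^{1/2}\Phi_v^{1/2}\le2\bigl(\theta\lam^2\mu_v\Phi_v\bigr)^{1/2}\le2(\Phi_v/\lam)^{1/2}. \]
As $\Phi_v\ge1+9\delta$, the second bound gives $\zeta/\Phi_v=o(1)$. We also have
\[ \frac{\zeta}{\Phi_v}\le\frac{\nu_v}{1+9\delta}\le(1-6\delta)\nu_v. \]
The first inequality here follows from the first bound if $\mu_v\le1$, and from the second bound otherwise. The second inequality holds because $\delta\le1/20$. Hence w.o.p.\ either $v$ leaves $U$ or
\[ \log\frac{\Phi'_v}{\Phi_v}\ge\log a_v+\log\Bigl(1-\frac{\zeta}{\Phi_v}-o(\nu_v)\Bigr)\ge(1-\delta)\nu_v-(1-6\delta+o(1))\nu_v\ge4\delta\nu_v. \]
In both cases $B_v$ does not occur. This completes the proof.\qed

\section{Proofs for the application}\label{app:application}

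\subsection{Proof of Lemma~\ref{lem:light}}

Fix a configuration $(X,p,P)$. Call a homomorphism $\varphi\colon Q\to H[X]$ \emph{admissible} if every $\varphi(z_l)$ lies in all the sets $P(\varphi(x_i))$ and $P(\varphi(y_j))$. Its weight is the product of $p(\varphi(w))$ over the vertices $w\ne x_1$ of $Q$. Let $W(x)$ be the total weight of the admissible homomorphisms with $\varphi(x_1)=x$. We claim that
\begin{equation}\label{eq:upper}
W(x)<(\eta/\lam^2)^{k^3}\qquad\text{for all }x\in X.
\end{equation}
Indeed, $\varphi(z_1)$ lies in $P(x)$, which is disjoint from $M(x)$. So the injective homomorphisms contribute at most $\lam^2\cdot T/(\eta d)\cdot\omega^{k-2}$. For the others, choose the images of $z_1,\dots,z_c$ in $P(x)$, and then the remaining images in $P^{-1}(\varphi(z_1))$. Some vertex must repeat the image of an earlier one, where we count $x_1$ as the earliest, and there are fewer than $k^2$ choices for this pair. The repeating vertex contributes a factor at most $\omega$, and every other vertex contributes a factor at most $\lam^2$. So~\eqref{eq:upper} follows from~\eqref{eq:lightcond}.

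For $\bz\in X^c$, write $p(\bz)$ for the product of the weights of its entries.

Suppose first that $a=1$ and that $p(\Hv(x))>\eta$ for some $x\in X$. For $\bz\in P(x)^c$, let $Y_\bz\coloneqq\{y\in\Hv(x):\bz\in P(y)^c\}$. Summing over these $\bz$, we have $\sum_\bz p(\bz)\le\lam^{2c}$ and
\[ \sum_\bz p(\bz)p(Y_\bz)=\sum_{y\in\Hv(x)}p(y)\,p(P(x)\cap P(y))^c\ge\eta^{c+1}. \]
By Jensen's inequality,
\[ W(x)\ge\sum_\bz p(\bz)p(Y_\bz)^b\ge\frac{\eta^{b(c+1)}}{\lam^{2c(b-1)}}\ge(\eta/\lam^2)^{k^3}, \]
contradicting~\eqref{eq:upper}. So $H$ is strongly light when $a=1$.

Now let $a$ be arbitrary. Suppose that $S\subset X$ is nonempty and that $p(\Hv(x)\cap S)>\eta$ for all $x\in S$. For $\bz\in X^c$, let $S_\bz\coloneqq\{x\in S:\bz\in P(x)^c\}$ and $m_\bz\coloneqq p(S_\bz)$. Then $m_\bz\le\lam^2$, because $S_\bz\subset P^{-1}(z)$ for any entry $z$ of $\bz$. Let $e_\bz$ be the sum of $p(x)p(y)$ over the ordered pairs of adjacent colours $x,y\in S_\bz$. We discard those $\bz$ with $m_\bz=0$. Exchanging the order of summation gives
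\begin{equation}\label{eq:moments}
\sum_\bz p(\bz)e_\bz\ge\eta^{c+1}p(S)\qquad\text{and}\qquad\sum_\bz p(\bz)m_\bz\le\lam^{2c}p(S).
\end{equation}
Let $h_\bz$ be the sum, over all homomorphisms $K_{a,b}\to H[S_\bz]$, of the product of the weights of the $a+b$ images. Two applications of Jensen's inequality, one for each side of $K_{a,b}$, give
\[ h_\bz\ge m_\bz^{a+b}\Bigl(\frac{e_\bz}{m_\bz^2}\Bigr)^{ab}=m_\bz^{-(a-1)(b-1)}\,m_\bz\Bigl(\frac{e_\bz}{m_\bz}\Bigr)^{ab}\ge\lam^{-2ab}\,m_\bz\Bigl(\frac{e_\bz}{m_\bz}\Bigr)^{ab}. \]
Each such homomorphism, together with $\bz$, gives an admissible homomorphism that sends $x_1$ into $S$. By Jensen's inequality once more, and then~\eqref{eq:moments},
\[ \sum_{x\in S}p(x)W(x)\ge\sum_\bz p(\bz)h_\bz\ge\lam^{-2ab}\,\frac{\bigl(\sum_\bz p(\bz)e_\bz\bigr)^{ab}}{\bigl(\sum_\bz p(\bz)m_\bz\bigr)^{ab-1}}\ge(\eta/\lam^2)^{ab(c+1)}p(S). \]
Since $ab(c+1)\le k^3$, this contradicts~\eqref{eq:upper}. So $H$ is light.\qed

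\subsection{Proof of Lemma~\ref{lem:halve}}

Place each vertex in one of the two parts, independently and uniformly at random. Fix a vertex $x$ and one part $V'$. Let $Z$ count the embeddings at $x$ whose other $k-1$ vertices all lie in $V'$, so that $\EE Z\le T/2^{k-1}$. Moving a vertex $y\ne x$ changes $Z$ by at most the number $\rho_y$ of embeddings at $x$ that use $y$. As $Q$ is connected, we have $\rho_y\le kd^{k-2}$ and $\sum_y\rho_y\le kd^{k-1}$, and hence $\sum_y\rho_y^2\le k^2d^{2k-3}$. By Lemma~\ref{lem:bdd},
\[ \Pr\bigl(Z>T/2^{k-1}+d^{k-4/3}\bigr)=e^{-\Omega(d^{1/3})}. \]
By Hoeffding's inequality, the same bound holds for the event that $x$ has more than $d/2+d^{2/3}$ neighbours in $V'$. It also holds for the event that a given $S\in\mathcal L$ has fewer than $|S|/2-d^{2/3}$ members in $V'$.

Since $Q$ has diameter at most two and the members of $\mathcal L$ are disjoint, each of these events involves $O(d^2)$ vertices, and each vertex is involved in $O(d^2)$ events. The Moser--Tardos algorithm therefore finds a partition that avoids them all in expected polynomial time.\qed

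\end{document}
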